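\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QED}{\hfill\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Prescribed flat bands in a magnetic\\ parabolic channel}
\author{Claude}
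\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A charged particle in a homogeneous magnetic field is held in a straight planar channel by a parabolic potential. We ask whether a bounded potential $W$, periodic along the channel, always leaves the spectrum absolutely continuous. This is known to be so if $W$ depends on one coordinate only, if the field is absent, or if the walls are hard. We show that in general it is false, for every non-zero field and every strength of the confinement. Given any numbers $E_1<\dots<E_N<\Lambda$ and any sufficiently long period, there is a smooth $W$, bounded with all its derivatives, for which the $N$ lowest Bloch bands are exactly flat, lie at $E_1,\dots,E_N$, and make up the whole spectrum below $\Lambda$. On the other hand, no potential of this class can stop the transport at high energies.
\end{abstract}

\section{Introduction}

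A planar electron in a homogeneous magnetic field does not propagate. A wall changes this, and the currents which flow along it have been central to the theory of the quantum Hall effect since Halperin's paper \cite{halp}. In spectral terms the transport appears as absolutely continuous spectrum. For a single wall this spectrum survives weak impurity potentials \cite{biev,fro}, because the particle has only one direction in which to move.

A channel has two walls, and they carry opposite currents. Exner, Joye and Kova\v{r}\'{\i}k \cite{ejk} studied this situation in the model
\begin{equation} \label{ham}
H=H_0+W,\qquad H_0=(-i\pd_x+By)^2-\pd_y^2+\omega^2y^2\quad\text{on } L^2(\R^2).
\end{equation}
For bounded $W$, periodic in $x$, they proved that the spectrum below a given energy is absolutely continuous if $\|W\|_\infty$ is small. They also proved that the whole spectrum is absolutely continuous, whatever the size of $W$, if $W$ depends only on $x$ or only on $y$. The case of a general periodic $W$ was left undecided and, as far as we know, has remained so. The question is whether a Bloch band can be flat.

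There are good reasons to expect that it cannot. For $B=0$ the argument of Thomas \cite{tom}, in the form given in \cite{ejk}, applies to every bounded periodic $W$. Planar periodic waveguides with hard walls have purely absolutely continuous spectrum even in a magnetic field \cite{sush}; see also \cite{shs} and the survey \cite{kuch}. Without confinement, a generic doubly periodic potential destroys all the Landau levels when the flux is rational \cite{klopp}.

The known exceptions are of a different kind. Filonov's example \cite{fil} requires non-Lipschitz leading coefficients and dimension at least three. Danilov \cite{dan} found non-constant periodic potentials which preserve one level of the Landau Hamiltonian, whose bands are flat to begin with. The work closest to ours is that of Fefferman, Shapiro and Weinstein \cite{fsw}, continued in \cite{buck}. They use magnetic phases to cancel the tunneling between two wells exactly, and suggest this as a route to nearly flat bands. An exactly flat band requires infinitely many such cancellations, one for each distance between cells, all produced by a single periodic potential.

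We show that this can be achieved, and for any finite number of bands at once. Let $B\ne0$ and $\omega>0$, and let $E_1<\dots<E_N<\Lambda$ be arbitrary. Our main result, Theorem \ref{main}, provides for every sufficiently long period a real periodic $W$, bounded with all its derivatives, such that
$$
\spec H\cap(-\infty,\Lambda]=\{E_1,\dots,E_N\},
$$
each $E_j$ being an eigenvalue of infinite multiplicity. Thus a periodic potential can suppress the transport below $\Lambda$ completely. In the opposite direction, Proposition \ref{high} shows that for every potential of this class the absolutely continuous spectrum fills most of the high-energy axis.

Here is the plan of the proof. In Section \ref{bloch} we show that it suffices to find an eigenfunction of an operator which differs from $H$ on the left half of the channel, so that only the right half needs attention. In Section \ref{well} we build a single well whose bound state $u$ has a Gaussian tail along the positive $x$ axis, although the parabolic potential gives no confinement in that direction. This is where $B\neq0$ is needed.

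We then repeat the well periodically and remove the errors, which is the subject of Section \ref{lin}. After conjugation by $u$, the symbol of the operator at a point $z$ vanishes at just two frequencies, $0$ and $-2v(z)$, where $v$ is the velocity field of $u$. Errors near the first frequency are removed by solving a $\bar\pd$ equation. Errors near the second are absorbed into the potential. Since $v$ grows linearly along the tail, each cell responds to its own frequency, and the correction meant for one cell is harmless in all the others. The corrections can therefore be added up to one periodic function. In Section \ref{flat} we join the tail to the rest of the plane and solve the resulting nonlinear problem.

Several ingredients are borrowed. Lemma \ref{hw} adapts the argument by which Hartman and Wintner \cite{hw} exclude eigenvalues of self-adjoint Toeplitz matrices. The norms of Section \ref{lin} are those of weighted modulation spaces \cite{gro}. We also use the complex WKB method, Agmon's weighted estimates \cite{agm} and the IMS localization formula \cite{cycon}.

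\section{Periodic channels} \label{bloch}

We write $z=(x,y)$, with polar coordinates $(r,\vt)$, and $\jb z=(1+|z|^2)^{1/2}$. Put $A=(By,0)$ and $H_L=-(\nabla+iA)^2$, so that $H_0=H_L+\omega^2y^2$. The translations $(T_af)(x,y)=f(x-a,y)$ commute with $H_L$ and $H_0$. If $\cV$ is continuous and bounded below, then $H_L+\cV$ is essentially self-adjoint on $C_0^\infty(\R^2)$ \cite[Thm.~X.34]{rees}. We denote by $C_b^\infty$ the smooth functions bounded with all their derivatives, and by $\cH^l$ the $L^2$ Sobolev spaces. The scalar product is linear in its second argument.

Let $W$ be real, bounded and $\ell$-periodic in $x$. As shown in \cite[Sec.~2]{ejk}, $H$ is the direct integral of an analytic family $H(\theta)$ with compact resolvent. For $W=0$ its eigenvalues are
\begin{equation} \label{free}
\alpha(2n+1)+\beta(\theta+2\pi k/\ell)^2,\qquad n\geq0,\ k\in\Z,
\end{equation}
where $\alpha^2=B^2+\omega^2$ and $\beta=\omega^2/\alpha^2$. The eigenvalue branches of $H(\theta)$ are analytic. Hence an eigenvalue of $H$ is an eigenvalue of every $H(\theta)$, and apart from the discrete set of such numbers the spectrum of $H$ is absolutely continuous \cite[Sec.~XIII.16]{rees}.

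We first look at high energies, for $W\in C_b^\infty$. After the shift $y\mapsto y-Bp/\alpha^2$, the fiber with quasimomentum $p\in\R$ becomes
$$
\beta p^2-2i\beta p\,\pd_x+K_p,\qquad K_p=H_0+W(x,y-Bp/\alpha^2),
$$
acting on functions periodic in $x$. Write the shifted potential as $\overline W(y)+\pd_xX$, where $X$ is periodic with zero mean in $x$. Let $\phi_0(y)$ be the normalized ground state of $-\pd_y^2+\alpha^2y^2+\overline W$. It stays in a bounded set of Schwartz functions, and its energy $\lambda(p)$ is bounded and continuous in $p$.

Put $\phi_1=-iX\phi_0$. The function $(K_p-\lambda)\phi_1$ has zero mean in $x$, because both $X$ and $X\pd_xX$ do. We can therefore solve $i\pd_x\phi_2=(K_p-\lambda)\phi_1$ with $\phi_2$ periodic and of zero mean. Then
$$
(-2i\beta p\,\pd_x+K_p-\lambda)\Bigl(\phi_0+\frac{\phi_1}{2\beta p}+\frac{\phi_2}{(2\beta p)^2}\Bigr)=\frac{(K_p-\lambda)\phi_2}{(2\beta p)^2}=O(p^{-2})
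$$
in norm. Every large number has the form $\beta p^2+\lambda(p)$, so the gaps of $H$ in $[E,2E]$ have length $O(1/E)$. By (\ref{free}) and the min-max principle there are $O(E^{3/2})$ of them. This proves

\begin{prop} \label{high}
If $W\in C_b^\infty$ is real and periodic in $x$, then the part of $[E,2E]$ not covered by the absolutely continuous spectrum of $H$ has measure $O(E^{1/2})$ as $E\to\infty$.
\end{prop}

To produce flat bands we shall use the following criterion.

\begin{lem} \label{hw}
Let $\xi$ be a unit vector whose translates $T_{k\ell}\xi$, $k\in\Z$, are orthogonal, and let $\Pi$ be the projection onto the span of those with $k<0$. Suppose that $u\in D(H)$ satisfies $\re(\xi,u)\neq0$ and
$$
(H+\Pi-E)u=ic\,\xi
$$
with real $E$ and $c$. Then $Hu=Eu$.
\end{lem}

{\it Proof:} Put $a_k=(T_{k\ell}\xi,u)$. The number $(u,(H+\Pi-E)u)=ic\,\bar a_0$ is real, so $c=0$. Thus $(H-E)u=-\sum_{k<0}a_kT_{k\ell}\xi$. For $n\geq1$ the identity $(T_{n\ell}u,(H-E)u)=((H-E)u,T_{-n\ell}u)$ reads
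$$
\sum_{k<0}a_k\bar a_{k-n}=\sum_{k<n}a_k\bar a_{k-n},
$$
that is, $a_0\bar a_{-n}+a_1\bar a_{1-n}+\dots+a_{n-1}\bar a_{-1}=0$. Since $a_0\ne0$, induction gives $a_{-n}=0$ for all $n\geq1$. Hence $\Pi u=0$. \QED

From now on the energies $E_1<\dots<E_N<\Lambda$ are fixed. By reflecting $y$ and adding a constant to $W$ we may assume that
$$
B>0,\qquad \Lambda=-2 .
$$
We write $\ell=Nd$ and shall place a well at each point $(nd,0)$, $n\in\Z$. Objects indexed by $j=1,\dots,N$ are extended $N$-periodically to all integer indices.

\section{A well with a Gaussian tail} \label{well}

For real $\ffi$ and $S$ put
$$
u=e^{-\ffi+iS},\qquad v=\nabla S+A,\qquad Z=\nabla\ffi-iv .
$$
Then $(\nabla+iA)u=-Zu$, and consequently
\begin{equation} \label{conj}
(H_L+V-E)(uf)=u\,Pf,\qquad P=-\Delta+2Z\cdot\nabla,
\end{equation}
where $V=E+Z\cdot Z-\dv Z$ and the dot product is bilinear. Explicitly,
\begin{equation} \label{pot}
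V=E+|\nabla\ffi|^2-|v|^2-\Delta\ffi+i(\dv v-2v\cdot\nabla\ffi).
\end{equation}
We want $V$ to be real, and close to $\omega^2y^2$ in a sector around the positive $x$ axis.

\subsection{The eikonal equation}

\begin{lem} \label{eik}
There are real functions $\ffi_*,S_*$, smooth on $\R^2\setminus\{0\}$ and homogeneous of degree two, with $\ffi_*$ positive and even in $y$ and $S_*$ odd in $y$, and there are numbers $\kappa>0$ and $0<\delta<1/4$, such that the following holds. Put $v_*=\nabla S_*+A$, $V_*=|\nabla\ffi_*|^2-|v_*|^2$ and
$$
\Sigma_a=\{z:\ x>0,\ \ffi_*(z)\leq(1+a\delta)\kappa x^2\},\qquad -2\leq a\leq4 .
$$
\begin{itemize}
\item[$(i)$] $\nabla\ffi_*\cdot v_*=0$ and $z\wedge v_*<0$.
\item[$(ii)$] $\Sigma_a=\{x>0,\ |y|\leq c_ax\}$, where $c_a$ increases strictly with $a$ and $c_{-2}\geq2\kappa/\omega$.
\item[$(iii)$] $V_*=\omega^2y^2$ on $\Sigma_4$, and $V_*>0$ off the positive $x$ axis.
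\item[$(iv)$] $\pd_yS_*<0$ and $\pd_x\pd_yS_*\leq-c<0$ on $\Sigma_4$.
\end{itemize}
\end{lem}

{\it Proof:} Let $\gamma>0$ be small. For $x>0$ we put $t=y/(\gamma x)$ and look for the functions in the form
$$
\ffi_*-iS_*=\tfrac12\gamma x^2+\gamma^2x^2G(t),\qquad G=G_1+iG_2,\quad G(0)=0 .
$$
For $Z_*=\nabla\ffi_*-iv_*$ one finds
\begin{equation} \label{ode}
V_*-2i\nabla\ffi_*\cdot v_*=Z_*\cdot Z_*=\gamma^2x^2\Bigl[\bigl(1-iBt+\gamma(2G-tG')\bigr)^2+G'^2\Bigr].
\end{equation}

Consider first the bracket at $\gamma=0$. If $G'=Bt/k+ik$ with $k=k(t)>0$, it is real and equals $(1-k^2)(1+B^2t^2/k^2)$. It equals $\omega^2t^2$ when $G'$ is the square root of $\alpha^2t^2-1+2iBt$ with positive imaginary part. This root is smooth, because the radicand avoids $[0,\infty)$. Denote the corresponding $k$ by $k_0$. Then $k_0(0)=1$, while for $t\neq0$ we have $k_0<1$ and
$$
t^{-2}=\frac{\omega^2}{1-k_0^2}-\frac{B^2}{k_0^2}.
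$$
So $k_0$ is even and decreases with $|t|$. The function $G_1^0(t)=\int_0^tBs/k_0(s)\,ds$ increases to infinity with $|t|$. Put $M=G_1^0(2/\omega)+3$ and define $t_1>0$ by $G_1^0(t_1)=M+5$. For a sufficiently large $t_2$ we can choose a smooth even function $k$ with
$$
k=k_0\ \text{ on }[0,t_1+1],\qquad 0<k<1\ \text{ for }t\neq0,\qquad \int_0^tk=\frac t2\ \text{ for }t\geq t_2 .
$$

Now let $\gamma>0$. Since $G'\ne0$ at $\gamma=0$, the equation which sets the bracket equal to $\omega^2t^2$ can still be solved for $G'$. It has a solution on $|t|\leq t_1+1$ which depends smoothly on small $\gamma$, and $G(-t)=\overline{G(t)}$ by uniqueness. With a fixed even cutoff we join its imaginary part on $|t|\leq t_1$ to $\int_0^tk$ on $|t|\geq t_1+1$. This defines $G_2$. We then define $G_1$ on $|t|\leq t_2+1$ by requiring the bracket to be real:
$$
\bigl(1+\gamma(2G_1-tG_1')\bigr)\bigl(Bt-\gamma(2G_2-tG_2')\bigr)=G_1'G_2',\qquad G_1(0)=0 .
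$$
For small $\gamma$ this is a non-singular linear equation. Its solution is even and leaves $G$ unchanged on $|t|\leq t_1$. As $\gamma\to0$ we have $G'\to Bt/k+ik$ with all derivatives. Hence, for small $\gamma$ and $0<|t|\leq t_2+1$, the quantities $\ffi_*$, $V_*$, $G_2'$ and $G_1'/t$ are positive.

For $t_2\leq|t|\leq t_2+1$ we have $S_*=-\gamma xy/2$ and $v_*=\frac12((2B-\gamma)y,-\gamma x)$. Being homogeneous and constant along $v_*$, the function $\ffi_*$ must there be equal to
$$
\tfrac12\,C_\gamma\bigl(\gamma x^2+(2B-\gamma)y^2\bigr),\qquad C_\gamma=1+O(\gamma).
$$
We use these formulas for $S_*$ and $\ffi_*$ in the rest of the plane, where they give $V_*=(4C_\gamma^2-1)|v_*|^2>0$.

The field $v_*$ does not vanish and is orthogonal to $\nabla\ffi_*$, while $z\cdot\nabla\ffi_*=2\ffi_*>0$. So $z\wedge v_*$ has no zeros, and it is negative on the positive $x$ axis. This gives $(i)$. Put $\kappa=\gamma/2+\gamma^2M$ and $\delta=\gamma^2/\kappa$. Then $\Sigma_a=\{G_1(t)\leq M+a\}$. For small $\gamma$ the sector $\Sigma_{-2}$ contains $\{|t|\leq2/\omega\}$ and $\Sigma_4$ lies in $\{|t|<t_1\}$, which gives $(ii)$ and $(iii)$. Finally $\pd_yS_*=-\gamma xG_2'$ and $\pd_x\pd_yS_*=-\gamma(G_2'-tG_2'')$, so $(iv)$ follows from $k_0-tk_0'\geq k_0>0$. \QED

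We extend $\ffi_*$, $v_*$ and $Z_*$ by zero at the origin. Then $Z_*$ is Lipschitz and $|v_*(z)|$ is comparable to $|z|$. By $(i)$ the complex vector field
\begin{equation} \label{D}
D=2Z_*\cdot\nabla=b_1(\vt)\,r\pd_r+b_2(\vt)\,\pd_\vt
\end{equation}
is elliptic, with $\im b_2>0$ and $\im(b_1/b_2)\neq0$.

\subsection{Exact bound states}

A smooth function is called a symbol of order $k$ if its derivatives of each order $l$ are $O(r^{k-l})$ for $r\geq1$.

\begin{lem} \label{exact}
Let $E\in\R$. For every large $\tau$ there are real $\ffi,S\in C^\infty(\R^2)$ for which the potential $(\ref{pot})$ is real and the following holds.
\begin{itemize}
\item[$(i)$] $\ffi-\ffi_*$ and $S-S_*$ are symbols of order $0$. On $\Sigma_4$ the function $V-\omega^2y^2$ agrees with a symbol of order $-2$.
\item[$(ii)$] The integral curves of $v$ in $\R^2\setminus\{0\}$ are closed and encircle the origin.
\item[$(iii)$] $u=\exp(-\tau r^2/2-iBxy/2)$ for $r\leq1$, and $V\geq-1$ for $r\geq1/2$.
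\end{itemize}
\end{lem}

{\it Proof:} We begin with the transport equation
$$
b_2\Phi'(\vt)=\dv Z_*-E+V_0(\vt),\qquad \Phi(0)=0,
$$
where $V_0$ is real, smooth and even, and vanishes on $\Sigma_4$. Under $\vt\mapsto-\vt$ the function $\dv Z_*$ is conjugated and $b_2$ becomes $-\bar b_2$. Hence $\int_{-\pi}^\pi\Phi'$ is purely imaginary. Since $\im(1/b_2)<0$, we can choose $V_0$ so that this integral vanishes. Then $\Phi$ is periodic and $\Phi(-\vt)=\overline{\Phi(\vt)}$. Put $\tilde\ffi-i\tilde S=\ffi_*-iS_*+\Phi$. The potential (\ref{pot}) of this pair is $V_*+V_0+V_{-2}$, where $V_{-2}=\nabla\Phi\cdot\nabla\Phi-\Delta\Phi$ is homogeneous of degree $-2$.

Next we make the potential real. Let $S$ be $-Bxy/2$ on a large disc and $\tilde S$ far away, the two being joined by a radial cutoff. Then $z\wedge v=\pd_\vt S+z\wedge A$ is a convex combination of the values which belong to the two phases, so $z\wedge v\leq-cr^2$. Along the integral curves of $v$ we therefore have, if $\im V$ is to vanish,
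$$
\frac{d\log r}{d\vt}=\frac{z\cdot v}{z\wedge v},\qquad \frac{d\ffi}{d\vt}=\frac{r^2\dv v}{2\,z\wedge v}.
$$
Both right-hand sides are odd in $\vt$, and the first is bounded with all its derivatives in $(\log r,\vt)$. Solutions starting at $\vt=0$ are thus global and even, hence $2\pi$-periodic. This gives $(ii)$. Let $s(z)$ be the point at which the curve through $z$ meets the positive $x$ axis. Then $s=r$ for $r\leq2$, $s$ is a symbol of order one, and $\pd_rs\geq c>0$.

As initial values for $\ffi$ on the positive $x$ axis we take a smooth function equal to $0$ for $x\leq2$ and to $\tilde\ffi$ for large $x$. Then $\ffi=0$ for $r\leq2$. Far away $2v\cdot\nabla(\ffi-\tilde\ffi)=\im V_{-2}$, so $\ffi-\tilde\ffi$ is a symbol of order $-2$. The potential is now real and differs from $V_*+V_0$ by a symbol of order $-2$. In particular it is at least $-1$ for large $r$.

Finally we deepen the well. As $r\to\infty$ the angle between $\nabla s$ and $\nabla\ffi$ tends to zero, so $\nabla\ffi\cdot\nabla s\to\infty$. Choose $s_1\geq2$ such that $V\geq-1$ and $2\nabla\ffi\cdot\nabla s-\Delta s\geq|\nabla s|^2$ for $s\geq s_1$. Let $h(0)=0$ and $h'(s)=s\chi(s)$, where $\chi$ is smooth and non-increasing, equals one on $[0,s_1]$ and vanishes for large $s$. Replace $\ffi$ by $\ffi+\tau h(s)$. Since $v\cdot\nabla s=0$, the potential stays real. It changes by the compactly supported function
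$$
\tau h'(2\nabla\ffi\cdot\nabla s-\Delta s)+(\tau^2h'^2-\tau h'')|\nabla s|^2 .
$$
This is non-negative for $s\geq s_1$, where $h''\leq h'$, and at least $c\tau^2-C\tau$ for $1/2\leq s\leq s_1$. So $(i)$ and $(iii)$ hold for large $\tau$. \QED

We apply the lemma to $E_1,\dots,E_N$ with a common $\tau$, and denote the resulting objects by $u_j,V_j,Z_j,P_j$. All the $u_j$ coincide on the unit disc. Fix $J\in C_0^\infty(\{r<1\})$ with $0\leq J\leq1$, $J=1$ for $r\leq1/2$ and $\sqrt{1-J^2}$ smooth, and put
$$
\xi=\frac{Ju_j}{\|Ju_j\|},\qquad \xi_n=T_{nd}\,\xi,\qquad \eps=\tfrac1{10}\min\{\tfrac12,\,E_2-E_1,\dots,E_N-E_{N-1}\}.
$$

\begin{lem} \label{chain}
The following holds if $\tau$ is large enough. Let $d>2$ and $I\subset\Z$. Let $\cV$ be continuous, with $|\cV-T_{nd}V_n|\leq\eps$ on the unit disc about $(nd,0)$ for each $n\in I$, and $\cV\geq-1-\eps$ outside these discs. Then $H_L+\cV$ differs by an operator of norm at most $4\eps$ from an orthogonal sum
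$$
\Bigl(\sum_{n\in I}E_n\,(\xi_n,\cdot)\,\xi_n\Bigr)\oplus H^\perp,\qquad H^\perp\geq-3/2 .
$$
\end{lem}

{\it Proof:} We have $\|[H_L,J]u_j\|=O(\tau e^{-\tau/8})$ and $\|Ju_j\|\geq c\tau^{-1/2}$. So for large $\tau$ the vectors $(H_L+\cV-E_n)\xi_n$, $n\in I$, have norm at most $2\eps$. They also have disjoint supports. This gives the decomposition, with $H^\perp$ the compression of $H_L+\cV$ to the orthogonal complement of the $\xi_n$.

On the unit disc $V_n=E_n+(\tau^2-B^2/4)r^2-2\tau$. With this potential on the whole plane, $H_L+V_n$ is the Fock--Darwin oscillator. Its ground state is the Gaussian of Lemma \ref{exact}$(iii)$, and its next eigenvalue is $E_n+2\tau-B$. Let $w$ be orthogonal to all the $\xi_n$, $n\in I$, and apply the IMS formula to the partition formed by $J_n=T_{nd}J$ and $(1-\sum_IJ_n^2)^{1/2}$. The localization error is bounded by a constant $C$ independent of $\tau$, and is supported in the annuli $1/2\leq|z-(nd,0)|\leq1$. Each $J_nw$ is orthogonal to the translated Gaussian, so it contributes at least $(E_n+2\tau-B-\eps-C)\|J_nw\|^2\geq0$. On the support of the last function of the partition, $\cV$ minus the error is at least $-1-\eps$, because $\cV\geq c\tau^2$ on the annuli. Hence $H^\perp\geq-3/2$. \QED

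We fix such a $\tau$ for the rest of the paper.

\section{Periodic corrections} \label{lin}

We now solve the linear equations $P_jf_j+T_{-jd}\,q=g_j$, up to one real parameter each, with a single real periodic function $q$.

\subsection{Function spaces}

By (\ref{D}) the number $\int_0^{2\pi}b_1/b_2$ is not real. Put
$$
\mu=\pm2\pi i\Bigl(\int_0^{2\pi}b_1/b_2\Bigr)^{-1},\qquad \sigma=\min\{1/4,\re\mu\},
$$
with the sign chosen so that $\re\mu>0$.

Fix a real $\eta\in C_0^\infty((-1,1)^2)$ with $\sum_{\nu\in\Z^2}\eta(z-\nu)^2=1$. For $\nu,\zeta\in\R^2$ define the wave packet $\eta_{\nu,\zeta}(z)=\eta(z-\nu)e^{i\zeta\cdot z}$ and put $\hat g(\nu,\zeta)=(2\pi)^{-2}(\eta_{\nu,\zeta},g)$. Expanding $\eta(\cdot-\nu)g$ in a Fourier series, we get
\begin{equation} \label{expand}
g=\sum_{\nu,\zeta\in\Z^2}\hat g(\nu,\zeta)\,\eta_{\nu,\zeta}.
\end{equation}
Let $C_0=1+2\sup|v_*(z)|/|z|$ and
$$
m_0(t)=\prod_{k\geq1}(1+t/\lambda_k),\qquad m(\nu,\zeta)=\jb\zeta^4\,m_0\bigl(\min\{|\zeta|,C_0|\nu|\}\bigr),
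$$
where $\lambda_k\geq2^k$. The factor $m_0$ grows faster than any power, and its only purpose is to make the final potential infinitely smooth. We say that a statement holds \emph{for slow $m_0$} if it holds whenever the $\lambda_k$ exceed the terms of a suitable sequence.

For weights $\varrho(z)=\jb y^a\jb z^b$ with $|a|,|b|\leq1$ we introduce the norms
$$
\|g\|_\varrho=\sup_{\nu,\zeta\in\R^2}\varrho(\nu)\,m(\nu,\zeta)\,|\hat g(\nu,\zeta)|,\qquad
\|g\|'_\varrho=\sup_{\nu,\zeta\in\R^2}\varrho(\nu)\jb\zeta^4m_0(|\zeta|)\,|\hat g(\nu,\zeta)| .
$$
Clearly $\|g\|_\varrho\leq\|g\|_\varrho'$. We use three Banach spaces:
\begin{itemize}
\item $\cX$, with the norm $\|\cdot\|_\varrho$ for $\varrho=\jb z^{\sigma/2}$;
\item $\cY$, with the norm $\|\cdot\|_\varrho$ for $\varrho=\jb y^{\sigma}$;
\item $\cW$, the real functions which are $\ell$-periodic in $x$, with the norm $\|\cdot\|'_\varrho$ for $\varrho=\jb y^{\sigma}$.
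\end{itemize}
The norm of $\cW$ is invariant under $T_a$, and $\cW\subset C_b^\infty$ by (\ref{expand}).

A family $\mathcal F$ of smooth functions is called $\varrho$-\emph{tame} if $\sup_{g\in\mathcal F}\|\varrho\nabla^lg\|_\infty$ is finite for every $l$. We denote by $[\mathcal F]$ the largest of these numbers with $l\leq4$. The next lemma is proved in the Appendix.

\begin{lem} \label{norms}
The following bounds hold for slow $m_0$. How slow it must be depends on $\mathcal F$, but the constants depend neither on $\mathcal F$ nor on $m_0$.
\begin{itemize}
\item[$(a)$] The $C^1$ and $\cH^2$ norms of $g$ on the unit disc about $\nu$ are at most $C\|g\|_\varrho/\varrho(\nu)$. Conversely,
$\|g\|_\varrho\leq C\sup_\nu\varrho(\nu)e^{C_0|\nu|}\|g\|_{\cH^4(|z-\nu|<2)}$.
\item[$(b)$] $\|fg\|_{\varrho_1\varrho_2}\leq C\|f\|_{\varrho_1}\|g\|_{\varrho_2}$.
\item[$(c)$] If $\mathcal F$ is $\varrho$-tame, then $\|g\|'_\varrho\leq C[\mathcal F]$ for $g\in\mathcal F$.
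\item[$(d)$] Let $g=\sum_kc_k\,a_k(z-\nu_k)e^{i\zeta_k\cdot z}$, where $\zeta_k\in\Z^2$ and the $a_k$ are supported in $[-1,1]^2$ and belong to a $1$-tame family $\mathcal F$. Suppose that for each $\zeta$ and each unit square there are at most $n$ indices with $\zeta_k=\zeta$ and $\nu_k$ in the square. Then
$$
\|g\|_\varrho\leq Cn[\mathcal F]\sup_k|c_k|\,\varrho(\nu_k)\,m(\nu_k,\zeta_k).
$$
The same holds for $\|g\|_\varrho'$, with $\jb{\zeta_k}^4m_0(|\zeta_k|)$ in place of $m(\nu_k,\zeta_k)$.
\end{itemize}
\end{lem}

We shall apply $(c)$ and $(d)$ to finitely many families, none of which depends on $m_0$ or on $d$. One choice of $m_0$ then serves for all of them.

\subsection{Smooth sources}

Smooth sources supported far from the origin need no correction of the potential.

\begin{lem} \label{slow}
Let $L\geq3$. Suppose that $g$ vanishes for $r\leq L$ and that $|\nabla^lg|\leq A_l\jb y^{-\sigma}$ for all $l$. Then there is a function $f$, linear in $g$, such that for all $l$ and $j$
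$$
|\nabla^lf|\leq A_l'L^{-\sigma/4}\jb z^{-\sigma/2},\qquad |\nabla^l(P_jf-g)|\leq A_l'L^{-\sigma/4}\jb y^{-\sigma}.
$$
The constants $A_l'$ depend on the sequence $(A_l)$, but not on $g$ or $L$.
\end{lem}

{\it Proof:} The function
$$
\mathsf w(z)=\exp\mu\Bigl(\log r-\int_0^\vt b_1/b_2\Bigr)
$$
is single-valued and satisfies $D\mathsf w=0$. Since $\im(b_1/b_2)$ has a fixed sign, $\mathsf w$ is a diffeomorphism of $\R^2\setminus\{0\}$ onto $\C\setminus\{0\}$, and $|\mathsf w|$ is comparable to $r^{\re\mu}$. In this coordinate $D$ is $\bar{\mathsf w}\,\pd/\pd\bar{\mathsf w}$ times a non-vanishing function of $\vt$. The Cauchy formula therefore gives a solution of $Df=g$ of the form
$$
f(z)=\int\frac{\mathsf w(z')}{\mathsf w(z)-\mathsf w(z')}\;b_3(\vt')\,g(z')\,\frac{dz'}{|z'|^2},
$$
with a smooth function $b_3$. The quotient is $O(|z'/z|^{\re\mu})$ for $|z'|\leq r/2$, it is $O(1)$ for $|z'|\geq2r$, and it is $O(r/|z-z'|)$ in between. Moreover $|g(z')|\leq A_0L^{-\sigma/2}|z'|^{-\sigma/2}|\sin\vt'|^{-\sigma}$. Scaling to $r=1$, and using H\"older's inequality near $z'=z$, we obtain $|f|\leq CL^{-\sigma/2}r^{-\sigma/2}$.

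Let $r\geq1$. The operator $r^{-1}D$ is uniformly elliptic with uniformly smooth coefficients, so interior estimates on discs of fixed radius give
\begin{equation} \label{d1}
|\nabla^lf|\leq C_lL^{-\sigma/2}r^{-\sigma/2},\qquad l\geq0 .
\end{equation}
Now rescale the disc of radius $\sqrt r/2$ about $z$ to unit size. The rescaled right-hand side is bounded in $C^1$, and the interior estimate yields $|\nabla f|\leq Cr^{-1/2}$. Applying the estimates on discs of fixed radius to $f-f(z)$, we get $|\nabla^lf|\leq C_lr^{-1/2}$ for all $l\geq1$. The geometric mean of this bound and (\ref{d1}) gives
$$
|\nabla^lf|\leq C_lL^{-\sigma/4}r^{-1/4},\qquad l\geq1 .
$$
Since $P_jf-g=-\Delta f+2(Z_j-Z_*)\cdot\nabla f$ and $\sigma\leq1/4$, the required bounds hold for $r\geq1$. Finally we multiply $f$ by a cutoff which vanishes for $r\leq1$ and equals one for $r\geq2$. The extra terms are controlled by (\ref{d1}). \QED

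Near the origin a real potential is needed, together with one imaginary term.

\begin{lem} \label{local}
Let $\mathcal O$ be the interior of a closed integral curve of the velocity field of $u_j$. The functions
$$
P_jf+q+icJ,\qquad f\in C_0^\infty(\mathcal O;\C),\quad q\in C_0^\infty(\mathcal O;\R),\quad c\in\R,
$$
are dense in $C_0^\infty(\mathcal O;\C)$ in the $\cH^4$ norm, provided $\mathcal O$ contains the unit disc.
\end{lem}

{\it Proof:} Consider a continuous real-linear functional which annihilates these functions. As it vanishes on real functions, it has the form $g\mapsto\int|u_j|^2h\,\im g$ with a real distribution $h$. By (\ref{conj}) the operator $P_j$ is formally symmetric with respect to the measure $|u_j|^2dz$, so $P_jh=0$. Hence $h$ is smooth, and the real and imaginary parts of this equation read
$$
-\Delta h+2\nabla\ffi_j\cdot\nabla h=0,\qquad v_j\cdot\nabla h=0 .
$$
The second equation makes $h$ constant on each integral curve. By the first and the maximum principle, $h$ is constant inside each curve, hence in $\mathcal O$. Since the functional annihilates $iJ$, we get $h=0$. The Hahn--Banach theorem completes the proof. \QED

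\subsection{The linear problem}

\begin{prop} \label{linear}
There is a constant $C_*$ with the following property. Let $R'>0$ and $\Omega=\Sigma_3\cup\{r\leq R'\}$. For every $d\geq d_0(R')$ there is a real-linear map
$$
\mathcal S:\ \cY^N\to\cX^N\times\cW\times\R^N,\qquad \|\mathcal S\|\leq C_*,
$$
such that $(f,q,c)=\mathcal Sg$ satisfies
\begin{equation} \label{lineq}
P_jf_j+T_{-jd}\,q+ic_jJ=g_j\quad\text{on }\Omega,\qquad j=1,\dots,N .
\end{equation}
\end{prop}

{\it Proof:} By a Neumann series it suffices to satisfy (\ref{lineq}) up to an error in $\cY^N$ which is real-linear in $g$ and has norm at most $\|g\|/2$. We use parameters $1\ll K\ll L\ll d$, chosen in this order, with $K$ and $L$ independent of $R'$. In particular we assume $|v_*(\nu)|>K$ for $|\nu|>L$.

Let $\Omega'$ be the set of points within distance $2$ of $\Omega$. Packets centered outside $\Omega'$ vanish on $\Omega$, and we discard them from the expansion (\ref{expand}) of $g_j$. For large $d$ we have the separation property
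\begin{equation} \label{sep}
|v_*(\nu)\pm v_*(\nu')|>K\quad\text{if}\quad \nu,\nu'\in\Omega',\quad |\nu_2-\nu_2'|\leq1,\quad \nu_1'-\nu_1\geq d-1 .
\end{equation}
Indeed, $\Omega'\setminus\Sigma_4$ is bounded, and for $\nu$ in this set the claim follows from $|v_*(\nu')|\geq c|\nu'|$. If $\nu\in\Sigma_4$, then $(\nu_1',\nu_2)\in\Sigma_4$ as well. By Lemma \ref{eik}$(iv)$ the second components of $v_*$ at these two points have the same sign and differ by at least $c(d-1)$. Since $v_*$ is Lipschitz, (\ref{sep}) follows.

We call a packet $\eta_{\nu,\zeta}$ \emph{elliptic} if $|\zeta|>K$ and $|\zeta+2v_*(\nu)|>K$. A non-elliptic packet is \emph{local} if $|\nu|\leq L$. If $|\nu|>L$, it is either \emph{slow}, meaning $|\zeta|\leq K$, or \emph{resonant}, meaning $|\zeta+2v_*(\nu)|\leq K$. We split $g_j$ accordingly.

\smallskip
{\it Resonant packets.} Put
$$
q^{\rm res}=2\re\sum_{n\in\Z}T_{nd}\,g_n^{\rm res}.
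$$
This function is real and $\ell$-periodic. By (\ref{sep}), the packets of the sum which have a given frequency and are centered in a given unit square all come from the same $n$. Resonant packets satisfy $K<|\zeta|\leq C_0|\nu|$, so for them $m(\nu,\zeta)=\jb\zeta^4m_0(|\zeta|)$. Lemma \ref{norms}$(d)$ gives $\|q^{\rm res}\|_\cW\leq C\|g\|$, with $C$ independent of $K,L,R',d$.

The surplus $T_{-jd}\,q^{\rm res}-g_j^{\rm res}$ is a sum of packets $\eta_{\nu',\pm\zeta}$, where $\eta_{\nu,\zeta}$ is resonant and $\nu'=\nu+((n-j)d,0)$. Those with $\nu'\notin\Omega'$ vanish on $\Omega$, and \emph{all the others are elliptic}. For $n\neq j$ this follows from (\ref{sep}). For $n=j$ only the minus sign occurs, and $|-\zeta+2v_*(\nu)|\geq4|v_*(\nu)|-K>K$. We subtract these elliptic packets from the elliptic part of $g_j$.

\smallskip
{\it Elliptic packets.} Put $p=|\zeta|^2+2iZ_*(\nu)\cdot\zeta$ and $\eta_\nu=\eta(\cdot-\nu)$. Then
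$$
(P_j-p)\eta_{\nu,\zeta}=\bigl[2i(Z_j-Z_*(\nu))\cdot\zeta\,\eta_\nu+2(Z_j-i\zeta)\cdot\nabla\eta_\nu-\Delta\eta_\nu\bigr]e^{i\zeta\cdot z}.
$$
The brackets, divided by $1+|\nu|+|\zeta|$ and translated to the origin, form a fixed $1$-tame family. We have $\re p=\zeta\cdot(\zeta+2v_*)$. Since $\nabla\ffi_*\perp v_*$ and $|\nabla\ffi_*|\geq|v_*|$, we also have $|\im p|\geq|\zeta\wedge(\zeta+2v_*)|$. Hence for an elliptic packet
$$
|p|\geq|\zeta|\,|\zeta+2v_*(\nu)|\geq cK(1+|\nu|+|\zeta|).
$$
We obtain a contribution to $f_j$ by dividing each elliptic coefficient by $p$. By Lemma \ref{norms}$(d)$ its norm in $\cX$ is at most $C\|g\|$, and the error in $\cY$ is at most $CK^{-1}\|g\|$. We fix $K$ so that the error is at most $\|g\|/8$.

\smallskip
{\it Slow packets.} Their sum vanishes for $r\leq L-2$, and its derivatives of order $l$ are bounded by $C_{l,K}\|g\|\jb y^{-\sigma}$. Lemmas \ref{slow} and \ref{norms}$(c)$ give a contribution to $f_j$ whose norm and error are at most $C_KL^{-\sigma/4}\|g\|$. We fix $L$ so that this is at most $\|g\|/8$.

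\smallskip
{\it Local packets.} Their sum is a real combination of finitely many fixed functions $\eta_{\nu,\zeta}$ and $i\eta_{\nu,\zeta}$, with coefficients bounded by $\|g\|$. We choose $\mathcal O$ to contain all the supports and approximate each of these functions by Lemma \ref{local}. By Lemma \ref{norms}$(a)$ this yields $f_j^{\rm loc}$, $q_j^{\rm loc}$ and $c_j$ with an error at most $\|g\|/8$. They lie in fixed finite-dimensional spaces and are bounded by $C\|g\|$.

Put $q^{\rm loc}=\sum_nT_{nd}\,q_n^{\rm loc}$. Then $\|q^{\rm loc}\|_\cW\leq C\|g\|$ by Lemma \ref{norms}$(c)$. For large $d$ the surplus $T_{-jd}\,q^{\rm loc}-q_j^{\rm loc}$ vanishes for $r\leq d/2$, so Lemma \ref{slow} removes it with an error $O(d^{-\sigma/4})\|g\|$.

\smallskip
We take $q=q^{\rm res}+q^{\rm loc}$ and let $f_j$ be the sum of the above contributions. For large $d$ the total error is at most $\|g\|/2$, and none of the bounds depends on $R'$ or $d$. \QED

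\section{Flat bands} \label{flat}

\subsection{Joining the tail to the rest of the plane}

Outside the sector the function $V_j-\omega^2y^2$ is unbounded and has to be cut off. Let $R$ be large, write $x_+=\max\{x,0\}$, and put
$$
\psi(x)=\max\{R^2,\kappa x_+^2\},\qquad \Omega_a=\{\ffi_*\leq(1+a\delta)\psi\}=\Sigma_a\cup\{\ffi_*\leq(1+a\delta)R^2\}.
$$
From here on the constants $c$ and $C$ are independent of $R$ and $d$, and $d$ is always assumed large in terms of $R$. On $\Omega_3$ we have $\psi\geq c(R^2+r^2)$.

Choose smooth functions $0\leq\chi_a\leq1$ which equal one on $\Omega_a$, are supported in $\Omega_{a+1}$, and have derivatives bounded uniformly in $R$. One can take for $1-\chi_a$ the product of a cutoff in $\ffi_*/R^2$ and a cutoff in $\ffi_*/x_+^2$. Our potential will be
\begin{equation} \label{W}
W=\sum_{n\in\Z}T_{nd}U_n+q,\qquad U_j=\chi_2\,(V_j-\omega^2y^2),\qquad q\in\cW .
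\end{equation}
By Lemma \ref{exact}$(i)$,
\begin{equation} \label{U}
|\nabla^lU_j|\leq C_lR^4\jb z^{-2}.
\end{equation}
So $W$ is $\ell$-periodic and belongs to $C_b^\infty$. At any point, the wells other than the nearest one contribute $O(R^4d^{-2})$, which we may assume to be at most $\eps/2$. The function $\omega^2y^2+U_j$ is a convex combination of $\omega^2y^2$ and $V_j$. It equals $V_j$ on $\Omega_2$, and it is at least $-1$ for $r\geq1/2$. We fix $\eps_0\in(0,1)$ so small that $\|q\|_\cW\leq\eps_0$ implies $\|q\|_\infty\leq\eps/2$, and $\|f\|_\cX\leq\eps_0$ implies $\|f\|_\infty\leq1/2$.

Fix $j$ and move the $j$-th well to the origin. The potential becomes
$$
T_{-jd}W=U_j+F_j+q_j,\qquad F_j=\sum_{n\neq0}T_{nd}U_{j+n},\qquad q_j=T_{-jd}\,q .
$$
Let $\Pi$ be the projection of Lemma \ref{hw}, built from our vector $\xi$. We cover the positive $x$ axis with an auxiliary barrier $Q=(4\kappa^2x^2+C_1)\chi_{-2}$, where $C_1=-\min_n\inf V_n>0$, and put
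$$
\cV=\omega^2y^2+T_{-jd}W+Q,\qquad \tilde H=H_L+\cV+\Pi .
$$

\begin{lem} \label{outer}
Let $R$ be large, and let $\|f\|_\cX\leq\eps_0$ and $\|q\|_\cW\leq\eps_0$. Then $\tilde H-E_j$ is invertible. Define
$$
w=-(\tilde H-E_j)^{-1}[H_L,\chi_1]\,u_j(1+f),\qquad \Gamma_j(f,q)=Qw/u_j .
$$
Then $\|e^\psi w\|$, $\|\Gamma_j(f,q)\|_\cY$ and the Lipschitz constant of $\Gamma_j$, as a map into $\cY$, are at most $Ce^{-cR^2}$.
\end{lem}

{\it Proof:} We claim that
\begin{equation} \label{coerc}
\cV-\psi'^2\geq-1-\eps\quad\text{outside the unit discs about }(nd,0),\ n<0 .
\end{equation}
On $\Omega_{-2}$, which contains the discs with $n\geq0$, this is ensured by $Q$. Outside $\Omega_{-2}$ it is clear wherever $\psi'=0$. At the remaining points we have $\kappa x_+^2\geq R^2$, and $\omega|y|\geq2\kappa x=\psi'$ by Lemma \ref{eik}$(ii)$. There $U_j$ vanishes outside $\Sigma_3$ and so is $O(R^{-2})$, while $F_j=O(R^4d^{-2})$. This proves (\ref{coerc}).

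Lemma \ref{chain}, translated by $jd$, therefore applies to $\cV$ and the wells to the left of the origin. Those among them which have energy $E_j$ are exactly the ones raised by $\Pi$. Hence the distance from $E_j$ to $\spec\tilde H$ is at least $6\eps$.

Next let $(\tilde H-E_j)w=g$ with $e^\psi g\in L^2$, and put $\psi_t=\min\{\psi,t\}$ for $t>R^2$. Since $\psi=R^2$ on the left discs, Agmon's identity reads
$$
\re(e^{2\psi_t}w,g)=\|(\nabla+iA)e^{\psi_t}w\|^2+\int(\cV-E_j-\psi_t'^2)\,e^{2\psi_t}|w|^2+e^{2R^2}\|\Pi w\|^2 .
$$
By (\ref{coerc}) and $E_j<-2$, the right-hand side is at least $\frac12\|e^{\psi_t}w\|^2-Ce^{2R^2}\|w\|^2$. Moreover $e^{R^2}\|w\|\leq Ce^{R^2}\|g\|\leq C\|e^\psi g\|$. Letting $t\to\infty$ we obtain
\begin{equation} \label{agmon}
\|e^\psi(\tilde H-E_j)^{-1}g\|\leq C\|e^\psi g\| .
\end{equation}
On the support of $\nabla\chi_1$ we have $|u_j|\leq Ce^{-\ffi_*}\leq Ce^{-(1+\delta)\psi}$. Thus (\ref{agmon}) and Lemma \ref{norms}$(a)$ give $\|e^\psi w\|\leq Ce^{-cR^2}$.

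Suppose that the disc $|z-\nu|<2$ meets the support of $Q$, which lies in $\Omega_{-1}$. For large $R$ the disc $|z-\nu|<3$ then lies in $\Omega_{-1/2}$. On it $(H_L+\cV-E_j)w=0$, and the $\cH^2$ norms of the coefficients are polynomially bounded in $R+|\nu|$. Since $\cH^2$ is an algebra, interior elliptic estimates give
$$
\|w\|_{\cH^4(|z-\nu|<2)}\leq C(R+|\nu|)^C\|w\|_{L^2(|z-\nu|<3)} .
$$
On this disc $\ffi_*\leq(1-\delta/2)\psi$, and both $\ffi_*$ and $\psi$ vary by $O(\jb\nu)$. Therefore
$$
\|Qw/u_j\|_{\cH^4(|z-\nu|<2)}\leq Ce^{C(R+|\nu|)-c(R^2+|\nu|^2)}\|e^\psi w\|,
$$
and Lemma \ref{norms}$(a)$ yields the bound on $\Gamma_j$.

Finally, let $w'$ belong to another pair $(f',q')$. Then
$$
(\tilde H-E_j)(w-w')=-[H_L,\chi_1]\,u_j(f-f')-(q_j-q_j')w' .
$$
We apply (\ref{agmon}) and the same interior estimates to this equation, using the bounds already proved for $w'$ and the local $\cH^2$ bound on $q-q'$. This gives the Lipschitz estimate. \QED

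\subsection{The eigenfunctions}

\begin{lem} \label{nonlin}
For every sufficiently large $R$ and every $d\geq d_1(R)$ there are $f_j\in\cX$ and $q\in\cW$, of norm at most $\eps_0$, and real numbers $c_j$, such that for $j=1,\dots,N$
\begin{equation} \label{nl}
P_jf_j+(F_j+q_j)(1+f_j)-\Gamma_j(f_j,q)=-ic_jJ\quad\text{on }\Omega_2 .
\end{equation}
\end{lem}

{\it Proof:} The term $F_j$ is not small, but it is smooth and concentrated far from the origin. By (\ref{U}), its derivatives are $O(R^4\jb y^{-1})$ everywhere and $O(R^4d^{-2})$ for $r\leq d/2$. Split $F_j$ by a cutoff between $r=d/4$ and $r=d/2$, and apply Lemma \ref{slow} to the outer part. With Lemma \ref{norms}$(c)$ this gives a function $f_j^0$ such that
$$
\|f_j^0\|_\cX+\|P_jf_j^0+F_j\|_\cY\leq CR^4d^{-\sigma/4}.
$$
The same bounds show that the functions $R^{-4}d^{\sigma/2}F_j$ form a tame family for the weight $\jb y^\sigma\jb z^{-\sigma/2}$. So Lemma \ref{norms}$(b),(c)$ gives
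$$
\|F_jf\|_\cY\leq CR^4d^{-\sigma/2}\|f\|_\cX,\qquad \|q_jf\|_\cY\leq C\|q\|_\cW\|f\|_\cX .
$$

Take $\mathcal S$ from Proposition \ref{linear}, with $R'$ so large that $\Omega\supset\Omega_2$, and set $(f,q,c)=(f^0,0,0)+\mathcal Sg$. Then (\ref{nl}) holds provided
$$
g_j=-(P_jf_j^0+F_j)-(F_j+q_j)f_j+\Gamma_j(f_j,q),\qquad j=1,\dots,N .
$$
Regard the right-hand side as a function of $g$ on the ball $\|g\|\leq r_0$ of $\cY^N$. We require $(C_*+1)r_0\leq\eps_0$ and take $d$ so large that $\|f^0\|\leq r_0$. The Lipschitz constant of this function, and its norm at $g=0$, are then at most
$$
C(r_0+e^{-cR^2}+R^4d^{-\sigma/2})\qquad\text{and}\qquad C(e^{-cR^2}+R^4d^{-\sigma/4}),
$$
respectively. If we choose first $r_0$ small, then $R$ large, and then $d$ large, it is a contraction of the ball into itself. \QED

We can now state the main result, without the normalization made in Section \ref{bloch}.

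\begin{thm} \label{main}
Let $B\neq0$ and $\omega>0$, and let $E_1<\dots<E_N<\Lambda$ be real numbers. There is an $\ell_0$ such that for every $\ell\geq\ell_0$ there exists a real potential $W\in C_b^\infty(\R^2)$, $\ell$-periodic in $x$, with the following property. For every $\theta$, the spectrum of $H(\theta)$ in $(-\infty,\Lambda]$ consists of the simple eigenvalues $E_1,\dots,E_N$. In particular, the operator $(\ref{ham})$ satisfies
$$
\spec H\cap(-\infty,\Lambda]=\{E_1,\dots,E_N\},
$$
and each $E_j$ is an eigenvalue of infinite multiplicity. The norm $\|W\|_\infty$ is bounded independently of $\ell$, and $W$ tends to a constant as $|y|\to\infty$.
\end{thm}

{\it Proof:} We return to $B>0$ and $\Lambda=-2$. Fix a large $R$, let $d=\ell/N$ be large, and define $W$ by (\ref{W}) with $q$ from Lemma \ref{nonlin}. The last sentence of the theorem follows from (\ref{U}) and Lemma \ref{norms}$(a)$.

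For a given $j$, let $w$ be the function of Lemma \ref{outer} which belongs to $(f_j,q)$, and put
$$
u=\chi_1u_j(1+f_j)+w\in L^2(\R^2).
$$
The projection $\Pi$ annihilates the first term. On the support of $\chi_1$ we have $\omega^2y^2+U_j=V_j$, and $\chi_1=1$ on the supports of $Q$ and $J$. So (\ref{conj}), the definition of $w$ and (\ref{nl}) give
\begin{align*}
(H_0+T_{-jd}W+\Pi-E_j)u&=\chi_1u_j\bigl[P_jf_j+(F_j+q_j)(1+f_j)\bigr]-Qw\\
&=-ic_jJu_j .
\end{align*}
By essential self-adjointness $u$ lies in the operator domain. The right-hand side is an imaginary multiple of $\xi$. Since $|f_j|\leq1/2$ and $\|w\|\leq Ce^{-R^2}$,
$$
\re(\xi,u)\geq\frac{1}{2\|Ju_j\|}\int J|u_j|^2-\|w\|>0
$$
for large $R$. By Lemma \ref{hw}, $E_j$ is an eigenvalue of $H_0+T_{-jd}W$, hence of $H$, and hence of every $H(\theta)$.

It remains to exclude other spectrum. Let $\Pi_\Z$ be the projection onto the span of all the $\xi_n$. Lemma \ref{chain}, with $I=\Z$ and $\cV=\omega^2y^2+W$, gives
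$$
H+|E_1|\,\Pi_\Z\geq-3/2-4\eps>-2 .
$$
The projection $\Pi_\Z$ commutes with $T_\ell$ and has rank $N$ in each fiber. By the min-max principle the $(N+1)$-th eigenvalue of $H(\theta)$ is at least $-3/2-4\eps$, for almost every $\theta$ and so by continuity for every $\theta$. \QED

\begin{cor}
For the potential of Theorem $\ref{main}$, every state $\Psi$ with energy at most $\Lambda$ stays localized for all times:
$$
\lim_{X\to\infty}\ \sup_{t\in\R}\int_{|x|>X}|e^{-itH}\Psi|^2=0 .
$$
If the $E_j$ are chosen to be integers, then $e^{-2\pi iH}\Psi=\Psi$ for all such states.
\end{cor}

Indeed, such a state is a sum of at most $N$ eigenfunctions.

\medskip
\noindent{\bf Remarks:} (1) For $B=0$ the spectrum is absolutely continuous for every bounded periodic $W$. So the parabolic channel has this property for all periods if and only if the magnetic field vanishes.

\smallskip\noindent
(2) For small potentials and for potentials depending on one coordinate, \cite{ejk} proves absolute continuity. Theorem \ref{main} shows that neither hypothesis can simply be dropped. Proposition \ref{high} shows in turn that no $W\in C_b^\infty$ makes all the bands flat.

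\smallskip\noindent
(3) The proof needs a long period, both in (\ref{sep}) and to weaken the influence of the neighbouring wells. We do not know whether flat bands occur for every period at fixed $B$ and $\omega$, or whether one potential can have infinitely many of them.

\section*{Appendix}

{\it Proof of Lemma $\ref{norms}$:} The function $m_0$ is increasing, with $1\leq m_0(t)\leq e^t$ and $m_0(t+t')\leq m_0(t)m_0(t')$. Hence $m(\nu,\zeta)\leq e^{3C_0}m(\nu',\zeta)$ for $|\nu-\nu'|\leq3$. Since $\jb\cdot^{-4}*\jb\cdot^{-4}\leq C\jb\cdot^{-4}$ in the plane, we also have
$$
\int\frac{d\zeta'}{m(\nu,\zeta')\,m(\nu,\zeta-\zeta')}\leq\frac{C}{m(\nu,\zeta)} . \eqno{\rm (A.1)}
$$
The same holds with a sum over $\zeta'\in\Z^2$ in place of the integral, and with $\jb\zeta^4m_0(|\zeta|)$ in place of $m(\nu,\zeta)$.

The function $\hat g(\nu,\cdot)$ is a multiple of the Fourier transform of $\eta_\nu g$, where $\eta_\nu=\eta(\cdot-\nu)$. Decay like $\jb\zeta^{-4}$ controls the $C^1$ and $\cH^2$ norms of $\eta_\nu g$, and is in turn controlled by its $\cH^4$ norm. As $\jb\zeta^4\leq m(\nu,\zeta)\leq\jb\zeta^4e^{C_0|\nu|}$, this proves $(a)$.

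Consider a $1$-tame family $\mathcal F$ of functions, each supported in a square of side two. Their Fourier transforms are bounded by $C[\mathcal F]\jb\zeta^{-4}b(|\zeta|)$, where $b\leq1$ decays faster than any power. Choose $0=s_0<1\leq s_1<s_2<\dots$, tending to infinity, such that $b(t)(1+t)^k\leq1$ for $t\geq s_k$. Suppose that $\lambda_k\geq2^ks_k$ for all $k\geq1$. For $s_k\leq t<s_{k+1}$ we then have
$$
b(t)\,m_0(t)\leq b(t)(1+t)^k\prod_{n>k}(1+2^{-n})\leq e .
$$
So for slow $m_0$ the Fourier transforms are bounded by
$$
C[\mathcal F]\,\jb\zeta^{-4}\,m_0(|\zeta|)^{-1}, \eqno{\rm (A.2)}
$$
with $C$ independent of $\mathcal F$ and $m_0$.

Applying (A.2) to the functions $\varrho(\nu)\eta_\nu g$ gives $(c)$. For $(d)$ we apply it to the products $\eta_\nu\,a_k(\cdot-\nu_k)$, which vanish unless $|\nu-\nu_k|\leq3$, and sum over $k$ by the discrete form of (A.1). For $(b)$ we write
$$
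\eta_\nu fg=\sum_{\nu'\in\Z^2,\ |\nu'-\nu|\leq3}(\eta_\nu f)\,(\eta_{\nu'}g)\,\eta_{\nu'} .
$$
The Fourier transform of each term is a convolution of three factors. We bound the last factor by (A.2) and use (A.1) twice. \QED

\end{document}
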